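\documentclass{llncs}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Threshold-Coloring of Sparse Graphs\\ and of Planar Graphs of Girth Six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study \emph{total-threshold-colorable} graphs: however the edges are labeled near or far, the vertices can be given integer colors that differ by at most a threshold $t$ exactly on the near edges. Planar graphs of girth at least $10$, and more generally graphs of maximum average degree below $5/2$, are known to have this property. We prove it for all graphs of maximum average degree below $3$, and this bound is best possible. In particular it holds for planar graphs of girth at least $6$; since it can fail for girth $4$, only girth $5$ is left open. Quantitatively, $3t+2$ colors suffice whenever the maximum average degree is below $3-1/(t+1)$. We also show that the M\"obius ladders, including $K_4$, are the only connected subcubic graphs without the property, and we give an application to unit-cube contact representations.
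\end{abstract}

\section{Introduction}

In a proper coloring of a graph, every edge pushes the colors of its ends apart. In a threshold-coloring, some edges push and the others pull: the ends of a far edge need colors that differ by more than a threshold, and the ends of a near edge need colors that differ by at most the threshold. The notion is due to Alam, Chaplick, Fijav\v{z}, Kaufmann, Kobourov and Pupyrev~\cite{ACF}, who were motivated by frequency assignment and by contact representations of graphs with unit cubes.

Their main theorem states that a planar graph of girth at least $10$ can be colored with eight colors and threshold $2$, no matter which edges are near. They asked for the smallest girth that guarantees a threshold-coloring of a planar graph. In this paper we show that the answer is $5$ or $6$. Planarity plays no role beyond bounding the number of edges, and we determine exactly how sparse a graph must be for such a guarantee.

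\subsection{Problem Definition}

Graphs are finite and simple, unless they are called multigraphs. An \emph{edge-labeling} of $G=(V,E)$ is a partition of $E$ into a set $N$ of \emph{near} edges and a set $F$ of \emph{far} edges. Given integers $r\ge1$ and $t\ge0$, an \emph{$(r,t)$-threshold-coloring} for this labeling is a map $c$ from $V$ to a set of $r$ consecutive integers such that
\[
|c(u)-c(v)|\le t \ \text{ for all } uv\in N, \qquad |c(u)-c(v)|\ge t+1 \ \text{ for all } uv\in F .
\]
Here $r$ is the \emph{range} and $t$ is the \emph{threshold}. The graph is \emph{$(r,t)$-total-threshold-colorable} if every edge-labeling has an $(r,t)$-threshold-coloring. It is \emph{total-threshold-colorable} if every edge-labeling has an $(r,t)$-threshold-coloring for some $r$ and $t$.

For $S\subseteq V$, let $e(S)$, $e_N(S)$ and $e_F(S)$ count the edges, the near edges and the far edges with both ends in $S$. The \emph{maximum average degree} $\mad(G)$ is the maximum of $2e(S)/|S|$ over all nonempty $S$. We consider two questions.

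\begin{problem}[\cite{ACF}]\label{prob:girth}
What is the least $g$ such that all planar graphs of girth at least $g$ are total-threshold-colorable?
\end{problem}

\begin{problem}\label{prob:mad}
What is the largest $d$ such that all graphs $G$ with $\mad(G)<d$ are total-threshold-colorable?
\end{problem}

\subsection{Related Work}

Alam, Kobourov, Pupyrev and Toeniskoetter studied threshold-colorings of lattices, and found that some lattices need an unbounded range~\cite{Happy}. In~\cite{Weak} the same authors constructed a planar graph of girth $4$ that is not total-threshold-colorable. They also showed that a graph is $(5,1)$-total-threshold-colorable if its vertices can be partitioned into an induced forest and a set of vertices at pairwise distance at least $3$. Brandt et al.~\cite{Brandt} proved that such a partition exists whenever $\mad(G)<5/2$, and that $5/2$ is sharp for these partitions. To our knowledge, the best bounds so far for Problems~\ref{prob:girth} and~\ref{prob:mad} are thus $5\le g\le10$ and $5/2\le d\le 3$, where the last inequality comes from $K_4$~\cite{ACF}. Among cubic graphs, Fijav\v{z} and Kriesell~\cite{FK} proved that the prisms and the Petersen graph are total-threshold-colorable and that the M\"obius ladders are not.

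We first color on a circle, where near and far constraints are essentially those of the circular coloring of signed graphs of Naserasr, Wang and Zhu~\cite{NWZ}. The Combinatorial Nullstellensatz was applied to circular colorings by Norine, Wong and Zhu~\cite{Norine}, and Jafari~\cite{JafariNZ} used Frobenius powers to handle products of bases of linear forms. Very recently, Jafari~\cite{JafariNW} bounded the circular flow number by $2+2/(\tau-1)$, where $\tau$ is the fractional spanning-tree packing number, and Naserasr~\cite{Nas} gave related bounds for circular colorings of signed planar graphs. Our Lemma~\ref{lem:arcs} is a vertex-coloring counterpart of Jafari's flow bound, and we do not claim it as new. We derive the form that we need from a theorem of Hara and Yoshida~\cite{HY}.

A coloring on a circle does not by itself give a threshold-coloring, because a cycle of near edges may wind around the circle. The step that is specific to our problem is to keep an arc of the circle empty, and to cut the circle there. The cost of the empty arc leads exactly to the constant $3$.

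\subsection{Our Contribution}

\begin{enumerate}
\item We show that every graph with $\mad(G)<3-1/(t+1)$ is $(3t+2,t)$-total-threshold-colorable (Theorem~\ref{thm:main}). Hence the answer to Problem~\ref{prob:mad} is $d=3$. The case $t=1$ recovers the bound $5/2$ mentioned above.

\item We settle the boundary case of cubic graphs: a connected graph of maximum degree at most $3$ is total-threshold-colorable if and only if it is not a M\"obius ladder (Theorem~\ref{thm:cubic}).

\item We lower the girth in the theorem of Alam et al.\ from $10$ to $6$ (Theorem~\ref{thm:planar}). Their parameters $(8,2)$ already suffice for girth $8$, and a constant range suffices for girth $7$; see Table~\ref{tbl:results}. We do not resolve the case of girth $5$.

\item As an application, we obtain unit-cube contact representations of bounded height (Corollary~\ref{cor:cubes}).
\end{enumerate}

\begin{table}[t]
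\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
girth at least & $4$ & $5$ & $6$ & $7$ & $8$ & $10$\\
\hline\hline
earlier work & No~\cite{Weak} & Open & Open & Open & Open & $(8,2)$~\cite{ACF}, $(5,1)$~\cite{Weak,Brandt}\\
\hline
this paper & & Open & $(3t+2,t)$, $t=\lceil n/6\rceil$ & $(14,4)$ & $(8,2)$ & $(5,1)$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{Pairs $(r,t)$ for which all $n$-vertex planar graphs of the given girth are $(r,t)$-total-threshold-colorable.}
\label{tbl:results}
\end{table}

\section{Threshold-Coloring and Coloring on a Circle}
\label{sect:circle}

In this section we turn a counting condition on the near and far edges into a threshold-coloring. We use three published results.

\begin{theorem}[Nash-Williams~\cite{NW}]\label{thm:nw}
The edges of a loopless multigraph can be partitioned into $q$ forests if every nonempty vertex set $S$ spans at most $q(|S|-1)$ edges.
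\end{theorem}

\begin{theorem}[Alon~\cite{Alon}]\label{thm:cn}
Let $p$ be a prime and $P\in\Fp[x_1,\dots,x_n]$. If some monomial of total degree $\deg P$, with all exponents less than $p$, has a nonzero coefficient in $P$, then $P(\xi)\ne0$ for some $\xi\in\Fp^n$.
\end{theorem}

Let $f\in\Z[x_1,\dots,x_n]$ be nonzero with $f(0)=0$. Its \emph{log canonical threshold} $\lct(f)$ at the origin is the supremum of all $\alpha>0$ such that $|f|^{-2\alpha}$ is integrable on some neighborhood of $0$ in $\mathbb{C}^n$; see~\cite[Sect.~9.3]{Laz}. For a prime $p$ such that $f$ is nonzero modulo $p$, let $\nu(p^k)$ be the largest $s$ such that $f^s$ is not in the ideal $(x_1^{p^k},\dots,x_n^{p^k})$ of $\Fp[x_1,\dots,x_n]$. The limit $\fpt_p(f)=\lim_{k\to\infty}\nu(p^k)/p^k$ exists and is called the \emph{$F$-pure threshold} at the origin. We use the following theorem in the form stated by Musta\c{t}\u{a}, Takagi and Watanabe~\cite[Introduction and Sect.~3]{MTW}.

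\begin{theorem}[Hara and Yoshida~\cite{HY}]\label{thm:hy}
For every such $f$, we have $\fpt_p(f)\to\lct(f)$ as the prime $p$ tends to infinity.
\end{theorem}

\subsection{Avoiding Arcs}

\begin{lemma}\label{lem:monomial}
Let $H$ be a loopless multigraph with at least one edge, whose edges are partitioned into $q$ forests. Direct the edges arbitrarily, and let $f=\prod_{(u,v)\in E(H)}(x_u-x_v)$. If $0<\gamma<1/q$, then for every sufficiently large prime $p$, the polynomial $f^{\lfloor\gamma p\rfloor}$ has a monomial with all exponents less than $p$ whose coefficient is nonzero modulo $p$.
\end{lemma}

\begin{proof}
Write $f=f_1\cdots f_q$, where $f_i$ is the product over the $i$-th forest. Let $B$ be the unit ball of $\mathbb{C}^{V(H)}$ and let $0<\alpha<1$. The linear factors of $f_i$ are linearly independent, so a linear change of coordinates makes $f_i$ a product of distinct coordinates. Since $|z|^{-2\alpha}$ is integrable on every disk in $\mathbb{C}$, the function $|f_i|^{-2\alpha}$ is integrable on $B$. By H\"older's inequality,
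\[
\int_B|f|^{-2\alpha/q}\ \le\ \prod_{i=1}^q\Big(\int_B|f_i|^{-2\alpha}\Big)^{1/q}\ <\ \infty .
\]
Thus $\lct(f)\ge1/q$, and Theorem~\ref{thm:hy} gives $\fpt_p(f)>\gamma$ for all large $p$.

Fix such a prime, put $s=\lfloor\gamma p\rfloor$, and suppose that $f^s$ has no monomial of the required kind. Then, over $\Fp$, it lies in the ideal generated by the powers $x_v^p$. Raising to the power $p^{k-1}$ shows that $f^{sp^{k-1}}$ lies in the ideal generated by the powers $x_v^{p^k}$. Hence $\nu(p^k)<sp^{k-1}$ for all $k$, and $\fpt_p(f)\le s/p\le\gamma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:arcs}
Let $L$ be a positive integer and let $H$ be a directed loopless multigraph. Suppose that every edge $e$ is given an open arc $A_e$ of the circle $\R/L\Z$, of positive rational length $w_e$, and that
\[
\sum_{e\text{ has both ends in }S} w_e\ \le\ L(|S|-1)\qquad\text{for every nonempty }S\subseteq V(H).
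\]
Then there is a map $\theta:V(H)\to\R/L\Z$ such that $\theta(u)-\theta(v)\notin A_e$ for every edge $e=(u,v)$.
\end{lemma}

\begin{proof}
We may assume that $H$ has an edge and, by scaling, that $L=1$. Write $w_e=m_e/q$ with positive integers $m_e$ and $q$. If every edge $e$ is replaced by $m_e$ parallel copies, then by Theorem~\ref{thm:nw} the resulting multigraph splits into $q$ forests. So Lemma~\ref{lem:monomial} applies to $f=\prod_{e=(u,v)}(x_u-x_v)^{m_e}$.

Fix $0<\delta<1$. Let $A_e^\delta$ be the open arc of length $(1-\delta)w_e$ with the same center as $A_e$, and let $K_\delta$ be the set of maps $\theta$ with $\theta(u)-\theta(v)\notin A_e^\delta$ for all $e=(u,v)$. We show that $K_\delta$ is nonempty. Let $\gamma=(1-\delta/2)/q$, let $p$ be a large prime, and put $s=\lfloor\gamma p\rfloor$. The map $y\mapsto y/p$ embeds the additive group of $\Fp$ in $\R/\Z$. For $Y_e=\{y\in\Fp: y/p\in A_e^\delta\}$ and large $p$ we have
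\[
|Y_e|\ \le\ (1-\delta)w_ep+1\ \le\ (1-\delta/2)w_ep-m_e\ \le\ m_es .
\]
We can therefore form the following polynomial over $\Fp$:
\[
P=\prod_{e=(u,v)}\Big[(x_u-x_v)^{m_es-|Y_e|}\prod_{y\in Y_e}(x_u-x_v-y)\Big].
\]
Its homogeneous part of highest degree is $f^s$. By Lemma~\ref{lem:monomial} and Theorem~\ref{thm:cn}, there is a point $\xi$ with $P(\xi)\ne0$. Then $\xi_u-\xi_v\notin Y_e$ for every $e=(u,v)$, so the map $\theta(v)=\xi_v/p$ belongs to $K_\delta$.

The sets $K_\delta$ are nonempty closed subsets of the compact space $(\R/\Z)^{V(H)}$, and they decrease as $\delta$ decreases. Hence they have a common point. This point is the required map, because $A_e$ is the union of the arcs $A_e^\delta$.
\end{proof}

\subsection{Cutting the Circle}

The next lemma is stated with a set $X$ of vertices that must stay out of the empty arc. The case $X\neq V$ is needed only for cubic graphs.

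\begin{lemma}\label{lem:cut}
Let $G=(V,E)$ be a graph with an edge-labeling, and let $t\ge1$ and $L\ge2t+2$ be integers. Let $X=V$, or let $X=V\setminus\{v_0\}$ for a vertex $v_0$ incident with exactly one near edge. Define
\[
w(S)=(2t+2)\,e_F(S)+(L-2t)\,e_N(S),
\]
and suppose that every nonempty $S\subseteq V$ satisfies
\begin{enumerate}
\item[(A)] $w(S)\le L(|S|-1)$, and
\item[(B)] $w(S)+t\,|S\cap X|<L|S|$.
\end{enumerate}
Then the labeling has an $(r,t)$-threshold-coloring for some $r$. If $X=V$, we can take $r=L-t$.
\end{lemma}

\begin{proof}
Let $n=|V|$. Form $H$ by directing the edges of $G$ arbitrarily and adding a new vertex $z$, with an edge $(v,z)$ for each $v\in X$. Assign open arcs of $\R/L\Z$ to the edges as follows.
\begin{center}
\begin{tabular}{l|c|c}
edge & forbidden arc & length\\ \hline
far edge of $G$ & $(-t-1,\ t+1)$ & $2t+2$\\
near edge of $G$ & $(t,\ L-t)$ & $L-2t$\\
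$(v,z)$ with $v\in X$ & $(L-t-\frac1n,\ L)$ & $t+\frac1n$
\end{tabular}
\end{center}
The first two arcs are invariant under negation, so the directions chosen in $G$ do not matter.

For vertex sets without $z$, the hypothesis of Lemma~\ref{lem:arcs} is (A), and for $\{z\}$ it is trivial. Consider a set $S\cup\{z\}$ with $\emptyset\ne S\subseteq V$. Both sides of (B) are integers, so the arcs on this set have total length
\[
w(S)+\Big(t+\frac1n\Big)|S\cap X|\ \le\ (L|S|-1)+1\ =\ L|S| ,
\]
as required. Let $\theta$ be the map given by Lemma~\ref{lem:arcs}, rotated so that $\theta(z)=0$.

For $v\in X$, the point $\theta(v)$ has a real representative $x(v)$ in the interval $[0,L-t)$. If $uv$ is a near edge with both ends in $X$, then $|x(u)-x(v)|$ is less than $L-t$ and does not lie in $(t,L-t)$. Hence $|x(u)-x(v)|\le t$. If $X\ne V$, let $uv_0$ be the near edge at $v_0$. As $\theta(v_0)-\theta(u)$ is congruent to a number in $[-t,t]$, we can choose a representative $x(v_0)$ of $\theta(v_0)$ with $|x(v_0)-x(u)|\le t$. Finally, every far edge $uv$ has $|x(u)-x(v)|\ge t+1$, whichever representatives were chosen.

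Put $c(v)=\lfloor x(v)\rfloor$. Rounding down is monotone and commutes with adding an integer, so it preserves both $|x(u)-x(v)|\le t$ and $|x(u)-x(v)|\ge t+1$. Thus $c$ is a threshold-coloring with threshold $t$. On $X$ it takes values in $\{0,\dots,L-t-1\}$.
\end{proof}

\section{Total-Threshold-Coloring of Sparse Graphs}
\label{sect:sparse}

We now choose the length $L$ of the circle. For $L=4t+2$, near and far edges cost the same, and the labeling disappears from conditions (A) and (B).

\subsection{Maximum Average Degree below Three}

\begin{theorem}\label{thm:main}
Let $t\ge1$ be an integer. Every graph $G$ with
\[
\mad(G)<3-\frac1{t+1}
\]
is $(3t+2,t)$-total-threshold-colorable. In particular, every $n$-vertex graph with $\mad(G)<3$ is $(3n+2,n)$-total-threshold-colorable.
\end{theorem}

\begin{proof}
Fix an edge-labeling. We apply Lemma~\ref{lem:cut} with $L=4t+2$ and $X=V$, so that $w(S)=(2t+2)e(S)$ and $L-t=3t+2$. Condition (B) reads
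\begin{equation}\label{eq:sparse}
(2t+2)\,e(S)<(3t+2)\,|S|,
\end{equation}
which is exactly the assumption on $\mad(G)$. Condition (A) reads
\[
e(S)\le\frac{2t+1}{t+1}\,(|S|-1).
\]
It follows from~\eqref{eq:sparse} whenever $(3t+2)|S|\le(4t+2)(|S|-1)$, that is, whenever $t(|S|-4)\ge2$. Three cases remain.
\begin{itemize}
\item If $|S|\le3$, then $e(S)\le\frac32(|S|-1)$ because $G$ is simple, and $\frac32\le\frac{2t+1}{t+1}$.
\item If $|S|=4$ and $t\ge2$, then~\eqref{eq:sparse} gives $e(S)\le5=\frac53(|S|-1)$, and $\frac53\le\frac{2t+1}{t+1}$.
\item If $t=1$ and $|S|$ is $4$ or $5$, then~\eqref{eq:sparse} gives $e(S)\le4$ or $e(S)\le6$, respectively. In both cases $e(S)\le\frac32(|S|-1)$.
\end{itemize}
This proves the first statement. If $\mad(G)<3$, then $2e(S)\le3|S|-1$ for every nonempty $S$. Hence $\mad(G)\le3-1/n$, and the first statement applies with $t=n$.
\end{proof}

\subsection{Sharpness}

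For $k\ge2$, the \emph{M\"obius ladder} $M_k$ is a cycle of length $2k$ together with the $k$ chords that join opposite vertices. Thus $M_2=K_4$ and $M_3=K_{3,3}$. These graphs are cubic, and none of them is total-threshold-colorable; see~\cite{ACF} for $k=2$ and~\cite{FK} for $k\ge3$. So the strict bound $3$ in Theorem~\ref{thm:main} cannot be relaxed, even for triangle-free graphs. We next show that the range has to grow as $\mad(G)$ approaches $3$, and that the case $t=1$ is sharp.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(i)] For every $r$ there is a planar graph with $\mad(G)<3$ that is not $(r,t)$-total-threshold-colorable for any $t$.
\item[(ii)] Some graph with $\mad(G)=5/2$ is not $(5,1)$-total-threshold-colorable.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a triangle $auw$ in which $au$ and $aw$ are near and $uw$ is far, and call $a$ its apex. If $c(u)+t<c(w)$, then $c(u)<c(w)-t\le c(a)\le c(u)+t<c(w)$. So the color of the apex always lies strictly between the other two colors.

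(i) Let $T_0$ be a single vertex, its root. Build $T_k$ from two copies of $T_{k-1}$ by joining their roots with a far edge, and joining both by near edges to a new root. Every block of $T_k$ is a triangle, so $T_k$ is planar, $e(S)\le\frac32(|S|-1)$ for all nonempty $S$, and $\mad(T_k)<3$. By induction, every threshold-coloring of $T_k$ uses a color at least $k$ above that of the root, and a color at least $k$ below it. Its range is therefore at least $2k+1$.

(ii) We label a graph that appears in~\cite{Brandt}. Take an odd cycle of far edges, and join each of its vertices $v$ by a far edge to the apex $a$ of its own triangle $auw$, labeled as above. Split each edge between its ends: give $3/4$ of $va$ to $a$, give $3/4$ of $au$ to $u$ and $3/4$ of $aw$ to $w$, and split all other edges evenly. Every vertex receives $5/4$, so $\mad(G)=5/2$. With colors $\{-2,\dots,2\}$ and threshold $1$, each apex has a color in $\{-1,0,1\}$, so no vertex of the cycle has color $0$. The signs of the colors must then alternate around the odd cycle, which is impossible.
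\end{proof}

\subsection{Subcubic Graphs}

Cubic graphs just miss the hypothesis of Theorem~\ref{thm:main}. A small change in the length of the circle handles most of their labelings, and the others can be colored explicitly.

\begin{theorem}\label{thm:cubic}
A connected graph of maximum degree at most $3$ is total-threshold-colorable if and only if it is not a M\"obius ladder.
\end{theorem}

\begin{proof}
Necessity was recalled above. Let $G=(V,E)$ be connected, with maximum degree at most $3$ and $n$ vertices, and suppose that it is not a M\"obius ladder. By connectivity, $2e(S)<3|S|$ for every nonempty $S\ne V$. If $G$ is not cubic, this also holds for $S=V$, and Theorem~\ref{thm:main} applies. So let $G$ be cubic, and fix an edge-labeling.

We first put Lemma~\ref{lem:cut} in a limiting form. For a rational $\lambda>2$, write $w_\lambda(S)=2e_F(S)+(\lambda-2)e_N(S)$. Let $X$ be as in that lemma, and suppose that
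\begin{align}
w_\lambda(S)&<\lambda(|S|-1) &&\text{whenever } |S|\ge2, \label{eq:A}\\
w_\lambda(S)+|S\cap X|&<\lambda|S| &&\text{whenever } |S|\ge1. \label{eq:B}
\end{align}
Take a large $t$ for which $L=\lambda t$ is an integer. Then $w(S)=t\,w_\lambda(S)+2e_F(S)$, so (A) and (B) hold, and the labeling has a threshold-coloring.

For $\lambda=4$ we have $w_\lambda(S)=2e(S)$. Then~\eqref{eq:A} holds, since $G$ is simple, cubic, connected and different from $K_4$. Also~\eqref{eq:B} holds for all $S\ne V$. These finitely many strict inequalities remain true for all $\lambda$ close to $4$. We distinguish four cases, of which only the first two use this observation.

\smallskip\noindent
\textbf{Case 1: $|N|\ne n$.} Let $X=V$. Since $2|E|=3n$, we have
\[
w_\lambda(V)+n-\lambda n=(\lambda-4)(|N|-n).
\]
This is negative for $\lambda$ close to $4$ on the appropriate side, so~\eqref{eq:B} holds for $S=V$ as well.

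\smallskip\noindent
\textbf{Case 2: some vertex $v_0$ is incident with exactly one near edge.} Let $X=V\setminus\{v_0\}$ and $\lambda=4$. Then $w_\lambda(V)+|X|=4n-1$, so again~\eqref{eq:B} holds for $S=V$.

\smallskip\noindent
\textbf{Case 3: the graph $(V,N)$ is disconnected.} The vertex set of each of its components induces a subgraph of $G$ with maximum average degree at most $3-1/n$. By Theorem~\ref{thm:main}, each of these subgraphs can be colored from $\{0,\dots,3n+1\}$ with threshold $n$. Add $i(4n+2)$ to the colors of the $i$-th subgraph. All edges between different subgraphs are far, and their ends now differ by at least $n+1$.

\smallskip\noindent
\textbf{Case 4: none of the above.} Then $(V,N)$ is connected, has $n$ edges, and has minimum degree at least $2$. So $N$ is a Hamiltonian cycle and $F$ is a perfect matching of chords. If every two chords crossed, each chord would have $n/2-1$ vertices on either side, and $G$ would be a M\"obius ladder. Hence some two chords do not cross. We can therefore number the cycle $v_1,\dots,v_n$ so that $v_hv_n$ is a chord for some $h$, and another chord has both ends among $v_1,\dots,v_{h-1}$.

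Call the end of a chord with the smaller index its \emph{opener}, and the other end its \emph{closer}. A \emph{run} is a maximal sequence of consecutive openers in $v_1,\dots,v_n$. Both $v_1$ and $v_h$ are openers, and they lie in different runs because there is a closer between them. Give the sign $-$ to the run of $v_h$ and the sign $+$ to all other runs. Give each closer the sign opposite to that of its opener. In particular, $v_1$ and $v_n$ both have the sign $+$.

For each chord $v_iv_j$ with $i<j$, define colors with these signs by
\[
|c(v_i)|=2n-i,\qquad |c(v_j)|=i+1 .
\]
We claim that $c$ is a threshold-coloring with threshold $2n$. The ends of every chord differ by $2n+1$. All absolute values lie between $1$ and $2n$, so near edges whose ends have equal signs are satisfied.

A near edge whose ends have opposite signs is not $v_nv_1$ and does not join two openers. So it joins a closer $v_j$, with opener $v_i$, to a vertex $v_k$ with $k=j\pm1$. If $v_k$ is also a closer, both absolute values are at most $n$. If $v_k$ is an opener, then $k\ge j-1\ge i$, and $k\ne i$ because $v_iv_j$ is far. Thus $|c(v_j)|+|c(v_k)|=(i+1)+(2n-k)\le2n$. In both cases the two colors differ by at most $2n$.
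\end{proof}

\section{Planar Graphs of Girth Six, Seven and Eight}
\label{sect:planar}

Euler's formula now gives the results of Table~\ref{tbl:results}.

\begin{theorem}\label{thm:planar}
Every planar graph of girth at least $6$ is total-threshold-colorable. More precisely, let $G$ be a planar graph with $n$ vertices.
\begin{enumerate}
\item[(i)] If $G$ has girth at least $8$, it is $(8,2)$-total-threshold-colorable.
\item[(ii)] If $G$ has girth at least $7$, it is $(14,4)$-total-threshold-colorable.
\item[(iii)] If $G$ has girth at least $6$, it is $(3t+2,t)$-total-threshold-colorable for $t=\lceil n/6\rceil$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ have girth at least $g$, and let $S$ be a nonempty set of vertices. If $S$ induces a forest, then $2e(S)/|S|<2$. Otherwise Euler's formula gives $e(S)\le\frac{g}{g-2}(|S|-2)$. So $\mad(G)<\frac{2g}{g-2}$. This bound equals $3-\frac13$ for $g=8$ and $3-\frac15$ for $g=7$, and Theorem~\ref{thm:main} with $t=2$ and $t=4$ yields (i) and (ii).

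For $g=6$ and $t=\lceil n/6\rceil$, every set $S$ that does not induce a forest satisfies
\[
\frac{2e(S)}{|S|}\ \le\ 3-\frac6n\ <\ 3-\frac1{t+1}.
\]
Since also $2<3-1/(t+1)$, Theorem~\ref{thm:main} yields (iii).
\end{proof}

Together with the example of girth $4$ from~\cite{Weak}, this shows that the answer to Problem~\ref{prob:girth} is $5$ or $6$.

\section{Unit-Cube Contact Representations}
\label{sect:cubes}

A \emph{unit-cube contact representation} of a graph assigns interior-disjoint axis-aligned unit cubes to the vertices, so that two cubes share a boundary of positive area exactly when their vertices are adjacent. Call it \emph{flat} if all the bottom faces lie in one horizontal plane. Alam et al.~\cite{ACF} observed that edges can be removed from a flat representation by raising the cubes according to a threshold-coloring. In Theorem~\ref{thm:main} the range is about three times the threshold, so their construction has bounded height.

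\begin{corollary}\label{cor:cubes}
If $G$ has a flat unit-cube contact representation and $\mad(G)<3$, then every subgraph of $G$ has a unit-cube contact representation of height at most $4$.
\end{corollary}

\begin{proof}
Label the edges of the subgraph near and all other edges far. By Theorem~\ref{thm:main} there is a threshold-coloring $c$ with some threshold $t$ and with colors in $\{0,\dots,3t+1\}$. Raise the cube of each vertex $v$ by $c(v)/(t+\frac12)$. Two touching cubes keep a contact of positive area if their colors differ by at most $t$, and they separate otherwise. No new contact of positive area arises, because the projections to the horizontal plane are unchanged. The height is at most $1+(3t+1)/(t+\frac12)<4$. Finally, delete the cubes of the vertices that are not in the subgraph.
\end{proof}

\section{Conclusion and Open Problems}

We showed that maximum average degree below $3$ guarantees total-threshold-colorability, that this bound is sharp, and that the M\"obius ladders are the only exceptions among connected cubic graphs. For planar graphs, the girth that is known to suffice drops from $10$ to $6$. Several questions remain.

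\begin{enumerate}
\item Is every planar graph of girth $5$ total-threshold-colorable? Theorem~\ref{thm:cubic} gives a positive answer for subcubic graphs. A general proof must use more than the bound $\mad(G)<10/3$, which the M\"obius ladders also satisfy.

\item Does a constant range suffice for planar graphs of girth $6$? The graphs in Proposition~\ref{prop:sharp}(i) contain triangles, so they do not rule this out.

\item For $t\ge2$, is $3-1/(t+1)$ the best bound on $\mad(G)$ that guarantees $(3t+2,t)$-total-threshold-colorability?

\item Our proof of Theorem~\ref{thm:main} is not constructive. Can the colorings be found in polynomial time?
\end{enumerate}

\end{document}
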